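# Congruences with intervals and arbitrary sets: a proof by counting two-step walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banks and Shparlinski bounded the number of solutions of $xm\equiv yn \pmod p$, where $x,y$ lie in an initial interval and $m,n$ lie in an arbitrary set. We prove their theorem in about a page, by counting walks of length two from one extremal element of the set. The only outside fact used is the divisor bound. The resulting estimate is explicit and slightly stronger than the original. A short supplement turns it into an asymptotic formula.

## 1. Introduction

Let $p$ be a prime, let $1\le H<p$ be an integer, and let $\mathcal M\subseteq\mathbb F_p^*$ have cardinality $M\ge1$. Put
$$
J(H,\mathcal M)=\#\{(x,y,m,n):\ 1\le x,y\le H,\ \ m,n\in\mathcal M,\ \ xm\equiv yn \pmod p\}.
$$

### Previous results

The main theorem of Banks and Shparlinski is the following.

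**Theorem A** ([2, Theorem 2.1]). *As $p\to\infty$,*
$$
J(H,\mathcal M)\ll
\begin{cases}
H^2M^2p^{-1}+HMp^{o(1)} & \text{if } H\ge p^{2/3},\\
H^2M^2p^{-1}+HM^{7/4}p^{-1/4+o(1)}+M^2 & \text{if } H<p^{2/3},\ M\ge p^{1/3},\\
HMp^{o(1)}+M^2 & \text{if } H<p^{2/3},\ M<p^{1/3}.
\end{cases}
$$

Earlier results are recorded in [2, §1.2]. They include Garaev's bound $(Hp^{-1/\ell}+1)H^{1+o(1)}M^{1+1/\ell}$, for each fixed integer $\ell\ge1$, and the formula
$$
J(H,\mathcal M)=H^2M^2/p+O(HM^{3/2}\log p), \tag{1}
$$
which follows from work of Ayyad, Cochrane and Zheng [1].

Theorem A is applied to character sums and Kloosterman sums in [2]. Garaev and Shparlinski [3] use it unchanged and deduce a version for shifted intervals.

The only proof of Theorem A known to me is the one in [2]. It follows Heath-Brown's proof of an analogous mean value theorem for Dirichlet polynomials [4, Theorem 4(iii)], and has three stages:

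1. Reduced lattice bases give a comparison between the values of $J$ at two different interval lengths.
2. Multiplicative characters, Cauchy's inequality and the divisor bound relate $J(K,\mathcal M)$ to $J(K^2,\mathcal M)$.
3. The resulting recursion is solved for $H\ge p^{2/3}$. That result is fed back into the recursion, with a different $K$ in each remaining range.

### What is new

Let $\tau$ be the divisor function, and put
$$
T=T(M)=\max_{1\le u\le M^2}\tau(u).
$$
The classical divisor bound states that $\tau(u)\ll_\varepsilon u^\varepsilon$ for every $\varepsilon>0$. Hence $T\ll_\varepsilon M^\varepsilon$.

**Theorem 1.** *For all $p,H,\mathcal M$ as above,*
$$
J(H,\mathcal M)\le \frac{4H^2M^2}{p}+HM\left(16\,T^2+8\,T^{1/2}M^{3/4}p^{-1/4}\right).
$$

This one inequality implies all three cases of Theorem A, as we check in Section 3. It also removes the terms $M^2$ and replaces the losses $p^{o(1)}$ by $O_\varepsilon(M^\varepsilon)$.

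The main contribution is the proof. We bound directly a sum of reciprocal heights that does not involve $H$. To do so, we take the element of $\mathcal M$ that contributes least to this sum, let its contribution determine the auxiliary length $K$, and count two-step walks from it.

The argument uses no reduced bases, characters or Cauchy inequality. It needs no recursion between interval lengths and treats all ranges of $H$ and $M$ at once.

**Credit.** We keep one idea from [4] and [2]: two factors of size $K$ can be merged into one of size $K^2$ at the cost of a divisor function. A sum of reciprocal heights also occurs in [2, §3.2], where it is cancelled between two lengths instead of being estimated. Using a small solution to turn a congruence into a few equations is a standard device. So are deleting a vertex of least degree and counting short walks in a graph.

## 2. Proof of Theorem 1

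For $m,n\in\mathbb F_p^*$, a *solution* for $(m,n)$ is a pair of positive integers $(x,y)$ with $xm\equiv yn\pmod p$. Its *size* is $\max(x,y)$.

Let the *height* $h(m,n)$ be the least size of a solution, and let $r_X(m,n)$ be the number of solutions of size at most $X$. Both are symmetric in $m$ and $n$. We have $h(m,n)<p$, since there is a solution with $x=1$ and $1\le y<p$.

**Lemma 1.** *For every real $X>0$,*
$$
\frac{X}{h(m,n)}-1\ \le\ r_X(m,n)\ \le\ \frac{X}{h(m,n)}+\frac{4X^2}{p}.
$$

*Proof.* Let $(a,b)$ be a solution of size $h=h(m,n)$. By symmetry we may assume $a=h$. The multiples of $(a,b)$ give the lower bound.

For the upper bound we may assume $X\ge h$, since otherwise $r_X(m,n)=0$. As $h<p$, any common factor of $a$ and $b$ could be cancelled, so minimality gives $\gcd(a,b)=1$. Every solution $(x,y)$ of size at most $X$ satisfies $ay\equiv bx\pmod p$, and hence
$$
ay-bx=kp\qquad\text{for an integer } k \text{ with } |k|\le hX/p .
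$$
For fixed $k$, this equation determines $x$ modulo $h$, and $x$ determines $y$.

If $k=0$, then $h\mid x$, which gives at most $X/h$ solutions. Each of the at most $2hX/p$ other values of $k$ gives at most $X/h+1\le 2X/h$ solutions. ∎

**Lemma 2.** *Some $m_0\in\mathcal M$ satisfies*
$$
\sum_{n\in\mathcal M}\frac1{h(m_0,n)}\le D(M),\qquad\text{where}\quad D(M)=8T^2+4T^{1/2}M^{3/4}p^{-1/4}.
$$

*Proof.* Choose $m_0\in\mathcal M$ to minimise the sum, and call the minimum $g$. We may assume $g\ge2$. Set
$$
K=2M/g,
$$
so that $K\le M<p$.

Form a directed multigraph on $\mathcal M$, with loops allowed. For each solution $(x,y)$ for $(m,n)$ of size at most $K$, draw an edge $m\to n$ labelled $(x,y)$. By Lemma 1 and the minimality of $g$, every vertex $m$ has out-degree
$$
\sum_{n\in\mathcal M}r_K(m,n)\ge Kg-M=M.
$$
So at least $M^2$ walks of length two start at $m_0$.

If such a walk has labels $(x,y)$, $(x',y')$ and ends at $n$, then
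$$
xx'\,m_0\equiv yy'\,n\pmod p .
$$
Thus $(xx',yy')$ is a solution for $(m_0,n)$ of size at most $K^2\le M^2$.

A walk from $m_0$ is determined by its labels, because $y$ and $y'$ are invertible modulo $p$. Hence at most $\tau(u)\tau(v)\le T^2$ walks have $(xx',yy')$ equal to a given pair $(u,v)$. By Lemma 1,
$$
M^2\le T^2\sum_{n\in\mathcal M}r_{K^2}(m_0,n)\le T^2\left(K^2g+\frac{4K^4M}{p}\right).
$$
Substituting $K=2M/g$ and dividing by $M^2$, we get
$$
1\le \frac{4T^2}{g}+\frac{64\,T^2M^3}{g^4p}.
$$
One of the two terms is at least $1/2$. So $g\le 8T^2$ or $g^4\le128\,T^2M^3/p$, and in either case $g\le D(M)$. ∎

*Proof of Theorem 1.* Put
$$
G(\mathcal M)=\sum_{m,n\in\mathcal M}\frac1{h(m,n)}.
$$
Deleting the element $m_0$ of Lemma 2 lowers $G$ by at most $2D(M)$. Repeat this until the set is empty. Since $D$ is nondecreasing, we obtain
$$
G(\mathcal M)\le 2M\,D(M). \tag{2}
$$
Now sum the upper bound of Lemma 1, with $X=H$, over $m,n\in\mathcal M$:
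$$
J(H,\mathcal M)\le \frac{4H^2M^2}{p}+H\,G(\mathcal M)\le \frac{4H^2M^2}{p}+2HM\,D(M).
$$
This is the stated bound. ∎

## 3. Theorem 1 implies Theorem A

Write $J=J(H,\mathcal M)$ and $z=Mp^{-1/3}$. We have $T=p^{o(1)}$ uniformly in $M$, and Theorem 1 reads
$$
J\le 4H^2M^2/p+HM\left(16T^2+8T^{1/2}z^{3/4}\right).
$$

- If $H\ge p^{2/3}$, then $z\le HM/p$. Also $T^{1/2}z^{3/4}=(T^2)^{1/4}z^{3/4}\le T^2+z$. Hence
$$
J\le 12H^2M^2/p+24\,T^2HM.
$$
- If $M\ge p^{1/3}$, then $z\ge1$. Hence
$$
J\le 4H^2M^2/p+24\,T^2HM^{7/4}p^{-1/4}.
$$
- If $H<p^{2/3}$ and $M<p^{1/3}$, then $z<1$ and $HM<p$. Hence
$$
J\le 28\,T^2HM.
$$

This proves Theorem A in full, including the absolute constant on the term $H^2M^2/p$. ∎

## 4. Supplement: an asymptotic formula

This section is not needed for Theorem A. It shows that (2) also identifies the main term.

**Theorem 2.** *For every $\varepsilon>0$,*
$$
J(H,\mathcal M)=\frac{H^2M^2}{p}+O_\varepsilon\!\left(HM^{1+\varepsilon}\left(1+M^{3/4}p^{-1/4}\right)\right).
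$$

This improves (1) when $M\le p^{1-\delta}$ for a fixed $\delta>0$. For $M\le p^{1/3+o(1)}$ the error is $O(HMp^{o(1)})$. That matches the asymptotic formula which [2, §1.2] derives from the Generalised Riemann Hypothesis.

*Proof.* For $m,n\in\mathbb F_p^*$, put $\lambda=\lambda(m,n)=\min\{h(m,n),h(m,-n)\}$. We claim that
$$
r_H(m,n)=H^2/p+O(H/\lambda). \tag{3}
$$

There are more than $p$ integer pairs with $0\le x,y\le\sqrt p$, so two of them give the same residue $xm-yn$. Their difference satisfies $xm\equiv yn \pmod p$, and neither of its coordinates can vanish. Hence $\lambda\le\sqrt p$.

If $H<\lambda$, then $r_H(m,n)=0$ and $H^2/p\le H/\lambda$, so (3) holds.

Suppose that $H\ge\lambda$. After interchanging $m$ and $n$ if necessary, there are coprime integers $a,b$ with $a=\lambda\ge|b|>0$ and $am\equiv bn\pmod p$. The congruence $xm\equiv yn\pmod p$ is then equivalent to $ay-bx=kp$ for some integer $k$.

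For real $u$, let $\phi(u)$ be the length of the interval
$$
I_u=\{x\in\mathbb R:\ 0<x\le H,\ \ 0<(u+bx)/a\le H\}.
$$
This interval is empty for $|u|>2aH$. The solutions with a given $k$ correspond to the integers of $I_{kp}$ in one residue class modulo $a$. Therefore
$$
r_H(m,n)=\frac1a\sum_{k\in\mathbb Z}\phi(kp)+O\!\left(\frac{aH}{p}+1\right).
$$

The function $\phi$ measures the overlap of a fixed interval with a sliding one, so it is first nondecreasing and then nonincreasing. Moreover $0\le\phi\le H$ and $\int_{\mathbb R}\phi(u)\,du=aH^2$. Comparing the sum with the integral gives
$$
\sum_{k\in\mathbb Z}\phi(kp)=aH^2/p+O(H).
$$
Since $a\le\min(H,\sqrt p)$, both $aH/p$ and $1$ are at most $H/a$. This proves (3).

Finally, applying (2) to $\mathcal M\cup(-\mathcal M)$ gives
$$
\sum_{m,n\in\mathcal M}\frac1{\lambda(m,n)}\le 2\,G\bigl(\mathcal M\cup(-\mathcal M)\bigr)\le 8M\,D(2M).
$$
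Summing (3) over $m,n\in\mathcal M$ and using the divisor bound completes the proof. ∎
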